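\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{\bf Scalar-less supergravities from commutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the holomorphic constraints that remove all the scalars from $n$ chiral multiplets while leaving the fermions and the auxiliary fields free. We show that the quadratic ones are in one-to-one correspondence with the $n$-dimensional commutative associative algebras with unit: they state that an algebra-valued superfield squares to zero. Arbitrary holomorphic constraints have the same leading form, and for $n\le3$ we determine all their higher-order terms. The system $X^2=XY=0$ corresponds to the dual numbers. New systems appear from $n=3$, and there are infinitely many for each $n\ge7$. We compute the spin-1/2 masses of all the resulting supergravities, for any K\"ahler potential, superpotential and cosmological constant, and show that in the rigid limit the algebra is measured by four-fermion scattering.
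\end{abstract}

\section{Introduction}

Constrained superfields describe spontaneously broken $N=1$, $D=4$ supersymmetry when some superpartners are missing from the spectrum. The condition $X^2=0$ on a chiral superfield \cite{nil} reproduces the Volkov--Akulov theory \cite{VA}, and its supergravity action is known to all orders in the fermions \cite{comp}. The further condition $XY=0$ \cite{BFZ,KS} removes the scalar of a second multiplet. Dall'Agata, Ferrara and Zwirner \cite{DFZ} used this pair to build a supergravity with matter but without elementary scalars, and computed the mass of its spin-1/2 fermion in flat space. The component action followed in \cite{DF}. Later work treated several matter multiplets with $XY^i=0$ \cite{VW,Lledo}, derived such constraints from a single prescription \cite{DDF}, and gave general rules for eliminating the auxiliary fields \cite{general} and for computing supertraces \cite{MY}. These constructions all start from a distinguished nilpotent superfield. To our knowledge, it has not been determined which other constraints do the same job.

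In this letter we address that question for holomorphic constraints on $n$ chiral superfields $\Phi^A\equiv(\phi^A,\psi^A,F^A)$. We call a system of constraints \emph{scalar-less} if it fixes all the $\phi^A$ and puts no condition on the $\psi^A$, or on generic $F^A$. A precise definition is given in Section~\ref{sec:general}.

Throughout, an \emph{algebra} is a finite-dimensional commutative associative complex algebra with unit. Given an $n$-dimensional algebra $\A$, we regard the $\Phi^A$ as the components of one $\A$-valued superfield $\Phi$. Our main result is the following.

\medskip\noindent
\emph{For every algebra $\A$, the system
\begin{equation}\label{main}
\Phi^2=0
\end{equation}
is scalar-less. Conversely, every scalar-less system of holomorphic constraints has the same solutions as
\begin{equation}\label{normal}
\Phi^2=C(\Phi)\,,
\end{equation}
where the algebra is unique up to isomorphism and $C$ is an $\A$-valued polynomial with terms of degrees $3,\dots,n$ only. If the constraints are homogeneous and quadratic, one can take $C=0$.}
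\medskip

The model of \cite{DFZ} is the case $\Phi=X+\epsilon Y$ with $\epsilon^2=0$. We will first solve (\ref{main}) and couple it to supergravity. The vacuum value of $F$ will play the role of the unit of the algebra, and the spin-1/2 mass matrix will take the closed form (\ref{mass}). We will then prove the converse, where associativity arises as the condition that the fermions be free. Finally we will discuss the terms $C$, which affect neither the masses nor the leading scattering amplitudes. We determine them completely for $n\le3$ and for the two familiar families of constraints, but not in general.

\section{The models with $\Phi^2=0$}\label{sec:models}

We use the conventions of \cite{WB} and set $M_P=1$. In supergravity, chiral superfields expanded in the covariant $\theta$ variables multiply as they do in flat superspace. The analysis of holomorphic constraints is therefore the same in global and local supersymmetry.

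\subsection{Solution of the constraints}

For $\Phi=\phi+\sqrt2\,\theta\psi+\theta^2F$ with values in $\A$,
\begin{equation}
\Phi^2=\phi^2+2\sqrt2\,\phi\,\theta\psi+\theta^2\,(2F\phi-\psi\psi)\,,\qquad \psi\psi=2\,\psi_2\psi_1\,,
\end{equation}
where $1,2$ are spinor indices. Let $F$ be invertible in $\A$, which is an open and dense condition. The highest component then has the unique solution
\begin{equation}\label{sol}
\phi_0=\frac{\psi\psi}{2F}\,.
\end{equation}
Since $\A$ is commutative and associative, odd $\A$-valued quantities anticommute and can be multiplied in any grouping. Hence $\psi_1\psi_1=\psi_2\psi_2=0$, so that $\phi_0\psi_\alpha=0$ and $\phi_0^2=0$. The other two components thus vanish identically, and (\ref{main}) is scalar-less. It will be useful to write the solution as
\begin{equation}\label{zeta}
\Phi_0=F\,\zeta\zeta\,,\qquad \zeta_\alpha=\theta_\alpha+\frac{\psi_\alpha}{\sqrt2\,F}\,.
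\end{equation}
Notice that $\Phi_0\zeta_\alpha=0$. Moreover, $\zeta_\alpha$ has $2n$ anticommuting components, so any product of $n+1$ components of $\Phi_0$ vanishes.

The familiar constraints correspond to two families of algebras. The algebra $\C^n$, with componentwise product, gives $n$ independent nilpotent superfields. The algebra
\begin{equation}
\A_\bullet=\C\oplus\mathrm{span}(\epsilon_1,\dots,\epsilon_{n-1})\,,\qquad \epsilon_i\epsilon_j=0\,,
\end{equation}
gives $X^2=XY^i=0$. Direct sums of these exhaust the algebras with $n\le2$. For $n=3$ there is exactly one more, $\C[\epsilon]/(\epsilon^3)$. With $\Phi=X+\epsilon Y+\epsilon^2Z$ it gives
\begin{equation}\label{jet}
X^2=0\,,\qquad XY=0\,,\qquad 2XZ+Y^2=0\,.
\end{equation}

\subsection{Vacuum energy and masses}

We allow any K\"ahler potential $K$ and superpotential $W$ regular at $\Phi=0$, with positive metric. By a K\"ahler transformation we remove from $K$ its purely holomorphic and antiholomorphic terms. Evaluating everything at $\Phi=0$, and writing $W_0=W(0)$, we define
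\begin{equation}
\langle a,b\rangle=g_{A\bar B}\,\bar a^{\bar B}b^A\,,\qquad
e^A=-g^{A\bar B}\,\overline W_{\bar B}\,,\qquad
m(a,b)=\left(W_{AB}-\Gamma^C_{AB}W_C\right)a^Ab^B\,.
\end{equation}
The vector $e$ is the vacuum value of $F$, and $W_Aa^A=-\langle e,a\rangle$. We require $e$ to be invertible in $\A$, which for $\A_\bullet$ is the usual condition $W_X\neq0$. The product
\begin{equation}\label{circ}
a\circ b=\frac{ab}{e}
\end{equation}
has unit $e$, and is isomorphic to the original product through $a\mapsto a/e$.

To obtain the action, we substitute (\ref{sol}) in the off-shell supergravity Lagrangian. After eliminating the auxiliary fields of the gravity multiplet and passing to the Einstein frame, that Lagrangian is the standard on-shell one plus a Hermitian form in $F-F_G$. Here $F_G(\phi,\psi)$ is the solution for $F$ in the unconstrained theory \cite{general}. With our choice of K\"ahler gauge, the field redefinitions involved are trivial at $\phi=0$.

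Both $\phi_0$ and $\partial\phi_0/\partial F$ are bilinear in the fermions, and so is $F_G-e$ at leading order. The equation for $F$ therefore gives $F=e$ up to terms at least bilinear in the fermions, and the Hermitian form contributes only at quartic order. Up to that order, we can set $\phi=\frac12\,\psi^\alpha\circ\psi_\alpha$ in the on-shell Lagrangian.

As observed in \cite{DFZ}, this substitution turns the linear term of the scalar potential $V$ into a fermion mass. It is the only term linear in $\phi$ that contains no other fermion. The standard expression $\partial_AV=e^K\big(g^{B\bar C}D_AD_BW\,\overline{D_CW}-2\overline W D_AW\big)$ gives
\begin{equation}
a^A\,\partial_AV\big|_{\phi=0}=-m(e,a)+2\,\overline W_0\,\langle e,a\rangle\,.
\end{equation}
Denoting the gravitino by $\Psi_\mu$, we find, up to four-fermion terms,
\begin{align}
\frac{\mathcal L}{\sqrt{-g}}={}&-\frac12R+\varepsilon^{\mu\nu\rho\sigma}\overline\Psi_\mu\bar\sigma_\nu\mathcal D_\rho\Psi_\sigma-i\,g_{A\bar B}\,\bar\psi^{\bar B}\bar\sigma^\mu\mathcal D_\mu\psi^A-V_0\nonumber\\
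&-\Big[\overline W_0\,\Psi_\mu\sigma^{\mu\nu}\Psi_\nu+\frac{i}{\sqrt2}\,W_A\psi^A\sigma^\mu\overline\Psi_\mu+\frac12M_{AB}\,\psi^A\psi^B+\text{h.c.}\Big]\,,
\end{align}
where $V_0=\langle e,e\rangle-3|W_0|^2$ and
\begin{equation}\label{mass}
\boxed{\;M(a,b)=m(a,b)-m(e,a\circ b)+2\,\overline W_0\,\langle e,a\circ b\rangle\;}
\end{equation}

Supersymmetry shifts $\psi$ along $e\neq0$. For any value of $V_0$ we can thus choose the gauge $\langle e,\psi\rangle=0$, which removes the mixing with the gravitino. The Lagrangian masses are then $m_{3/2}=|W_0|$ and, for the $n-1$ Majorana fermions, the singular values of $M$ in an orthonormal basis of $e^\perp$.

As a check, $e\circ b=b$ implies $M(e,b)=2\overline W_0\langle e,b\rangle$. For $V_0=0$, the usual flat-space matrix $M_{AB}-\frac23W_AW_B/W_0$ therefore annihilates the goldstino direction $e$, for every algebra.

As a first example, take $n=2$ and $\epsilon^2=t$, so that $X^2+tY^2=XY=0$. Let $K=|X|^2+|Y|^2$ and $W=W_0+fX+gY+hY^2$, with real parameters. Then $e=-(f+g\epsilon)$, and the physical direction is $a=(g-f\epsilon)/\sqrt{f^2+g^2}$, with
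\begin{equation}
a\circ a=\frac{-f\,(g^2+tf^2+2tg^2)+g\,(g^2+tf^2+2f^2)\,\epsilon}{(f^2+g^2)(f^2-tg^2)}\,.
\end{equation}
Equation (\ref{mass}) gives
\begin{equation}
m_{1/2}=2\,\frac{h\,(f^2+g^2)+(tf^2-g^2)\,W_0}{f^2-tg^2}\,.
\end{equation}
At $t=0$ this is the result of \cite{DFZ}, now valid for any $V_0$. At $t=1$ and $h=0$, the superfields $X\pm Y$ are orthogonal and nilpotent, and we recover the goldstino mass $2m_{3/2}$ of \cite{CNT}.

The role of the algebra is clearest for canonical $K$ and linear $W$, with $W_0\ne0$. In this case $m=0$, and $a\in e^\perp$ is massless when $\langle e,a\circ b\rangle=0$ for all $b\in e^\perp$. The same equation holds automatically for $b=e$, so it says that the ideal generated by $a$ lies in $e^\perp$. Hence \emph{the massless fermions span the largest ideal of $\A$ contained in $e^\perp$}.

Recall that $\A$ is a Frobenius algebra if $\lambda(ab)$ is non-degenerate for some, and hence for a generic, linear form $\lambda$. We conclude that a linear superpotential can make all the fermions massive if and only if $\A$ is Frobenius.

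In $\A_\bullet$, every subspace of $\mathrm{span}(\epsilon_i)$ is an ideal. With $X^2=XY^i=0$, therefore, at most one matter fermion is massive, whatever $n$ is. By contrast, $\C[\epsilon]/(\epsilon^n)$ is Frobenius. For example, take (\ref{jet}) with $W=W_0+fX+gZ$ and $f,g>0$. The matrix $M$ is diagonal on the directions $\epsilon$ and $g-f\epsilon^2$, and the two masses are
\begin{equation}
2\,\frac gf\,m_{3/2}\,,\qquad 2\,\frac{g^2}{f^2}\,m_{3/2}\,.
\end{equation}
With $X^2=XY=XZ=0$ and the same $K$ and $W$, the first one would vanish.

\subsection{Four-fermion scattering}

One may ask whether a change of algebra can be compensated by a change of $K$ and $W$. In global supersymmetry it cannot. The only propagating fields are then fermions, so there are no cubic vertices and the tree-level four-point amplitudes are contact terms. The bilinear terms in $F-e$ contain no derivatives. The only quartic term with two derivatives thus comes from the scalar kinetic term:
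\begin{equation}
\mathcal L_4=-\frac14\,\big\langle\partial_\mu(\psi^\alpha\circ\psi_\alpha),\,\partial^\mu(\psi^\beta\circ\psi_\beta)\big\rangle+\text{terms with fewer derivatives}\,.
\end{equation}
For two incoming fermions of equal helicity, along unit vectors $a$ and $b$, the operator $\frac12\psi^\alpha\circ\psi_\alpha$ gives $a\circ b$ times a spinor product of modulus $\sqrt s$. At energies large compared with the masses, the helicity-conserving amplitude is therefore, up to an overall phase,
\begin{equation}\label{amp}
\mathcal M(a\,b\to a'\,b')=s^2\,\langle a'\circ b',\,a\circ b\rangle+o(s^2)\,.
\end{equation}
If $b'$ is the goldstino $e/|e|$, the coefficient of $s^2$ is $\langle a',a\circ b\rangle/|e|$. The structure constants of $\A$ are thus the amplitudes for emitting one goldstino. Rigid models with non-isomorphic algebras have different tree-level $S$-matrices, for all choices of $K$ and $W$.

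\section{General holomorphic constraints}\label{sec:general}

We now consider any number of constraints $P^r(\Phi)=0$, with $P^r$ holomorphic near the origin. The component fields take values in a finite Grassmann algebra, and the numerical part of an element is called its body.

The system is \emph{scalar-less} if there is a non-empty open set $U\subset\C^n$ with the following property. In every Grassmann algebra, for every $\psi$ and every $F$ with body in $U$, there is exactly one solution $\phi$ with vanishing body. Two systems are \emph{equivalent} if they have the same solutions, on an open set of $F$, after a holomorphic change of coordinates that fixes the origin.

\subsection{The algebra}

In components, each constraint reads
\begin{equation}\label{comps}
P(\phi)=0\,,\qquad P_A(\phi)\,\psi^A_\alpha=0\,,\qquad P_A(\phi)\,F^A=P_{AB}(\phi)\,\psi_2^A\psi_1^B\,.
\end{equation}
Taking bodies gives $P(0)=0$ and $P_A(0)F^A=0$ for all $F\in U$. The constraints therefore start at quadratic order. Let $\Q$ be the space of symmetric bilinear forms spanned by their Hessians $P^r_{AB}(0)$. We fix a numerical value $F=e\in U$ and test (\ref{comps}) in two small Grassmann algebras.

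First take two generators $\eta_1,\eta_2$, and set $\psi_1=\eta_1a$, $\psi_2=\eta_2b$ with $a,b\in\C^n$. Necessarily $\phi=\eta_2\eta_1v$ for some $v\in\C^n$. The first two equations in (\ref{comps}) hold identically, and the third becomes
\begin{equation}\label{defprod}
Q(e,v)=Q(a,b)\qquad\text{for all }Q\in\Q\,.
\end{equation}
By assumption this linear system has exactly one solution, which we call $v=a\circ b$. Uniqueness implies that $\circ$ is bilinear and commutative, with unit $e$. Uniqueness at $a=b=0$ also implies that the linear forms $Q(e,\cdot)$ span the dual of $\C^n$. Since $Q(a,b)=Q(e,a\circ b)$, it follows that
\begin{equation}\label{Qspace}
\Q=\big\{\,(a,b)\mapsto\lambda(a\circ b)\ :\ \lambda\in(\C^n)^*\,\big\}\,.
\end{equation}

Next take three generators, and set $\psi_1=\eta_1a+\eta_3c$, $\psi_2=\eta_2b$. Now $\phi$ is bilinear in the generators, so the cubic and higher terms of the $P^r$ again drop out of (\ref{comps}). The third equation gives
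\begin{equation}
\phi=\eta_2\eta_1\,(b\circ a)+\eta_2\eta_3\,(b\circ c)\,.
\end{equation}
The second equation, for $\alpha=1$, is then
\begin{equation}
0=Q(\phi,\psi_1)=\eta_2\eta_1\eta_3\,\big[Q(b\circ a,c)-Q(b\circ c,a)\big]\qquad\text{for all }Q\in\Q\,.
\end{equation}
By (\ref{Qspace}), this means
\begin{equation}
(a\circ b)\circ c=a\circ(b\circ c)\,.
\end{equation}
Thus $\A=(\C^n,\circ)$ is an algebra, and the quadratic parts of the constraints span exactly the $n$ components of $\Phi^2$. In particular, a homogeneous quadratic system is equivalent to (\ref{main}).

The algebra is unique up to isomorphism. Indeed, for another $e'\in U$, the uniqueness of $v$ in (\ref{defprod}) forces $e'$ to be invertible in $\A$. The new product is then $ab/e'$, which is isomorphic to the old one. The product can be read off from the solution, so it does not depend on how the constraints are presented. Finally, a change of coordinates acts on $\Q$ through its Jacobian at the origin, which is just a change of basis. Conversely, isomorphic algebras give linearly equivalent systems (\ref{main}).

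\subsection{The normal form}

By (\ref{Qspace}), $n$ linear combinations of the constraints take the form $\Phi^2=C(\Phi)$, with $C=O(\Phi^3)$. Their highest component is
\begin{equation}\label{top}
2F\phi=\psi\psi+C_A(\phi)F^A-\tfrac12\,C_{AB}(\phi)\,\psi^A\psi^B\,.
\end{equation}
The derivative of the right-hand side with respect to $\phi$ is nilpotent. For invertible $F$, iteration therefore terminates and gives a unique solution with vanishing body. This must be the solution of the full system, so the remaining constraints are redundant.

Assign weight one to $\theta$ and $\psi$, and weight zero to $F$. Then $\Phi_0$ in (\ref{zeta}) has weight two, and iterating (\ref{top}) gives
\begin{equation}\label{corr}
\Phi=\Phi_0+\delta\phi\,,\qquad\delta\phi=O(\psi^4)\,.
\end{equation}
Here $\delta\phi$ is polynomial in $\psi$ and rational in $F$, with poles only where $F$ is not invertible. By analytic continuation from $U$, (\ref{corr}) solves the constraints for every invertible $F$.

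The largest possible weight is $2n+2$, that of $\theta^2\psi^{2n}$. A monomial of degree $n+1$ in $\Phi$ hence equals its value on $\Phi_0$, which is zero. We can thus delete from $C$ all terms of degree greater than $n$ without changing the solution. This completes the proof of the result stated in the Introduction.

Since $\delta\phi$ is quartic in the fermions, it changes neither the bilinear action nor the two-derivative quartic terms. Equations (\ref{mass}) and (\ref{amp}) therefore hold for \emph{every} scalar-less system of holomorphic constraints.

\subsection{Counting the models}

Known results on algebras now translate into results on quadratic constraints.

The number of isomorphism classes of algebras is finite if and only if $n\le6$ \cite{Poonen1}. Every algebra is uniquely a direct sum of local ones, and the list of local algebras in \cite{Poonen1} has $1,1,2,4,9,25$ entries for $n=1,\dots,6$. This gives the following numbers of inequivalent systems.
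\begin{center}
\begin{tabular}{l|ccccccc}
$n$ & 1 & 2 & 3 & 4 & 5 & 6 & $\ge7$\\ \hline
direct sums of systems $X^2=XY^i=0$ & 1 & 2 & 3 & 5 & 7 & 11 & finite\\
all quadratic scalar-less systems & 1 & 2 & 4 & 9 & 20 & 53 & $\infty$
\end{tabular}
\end{center}
The variety of algebra structures on $\C^n$ has dimension $\frac{2}{27}n^3+O(n^{8/3})$ \cite{Poonen2}. Changes of basis remove at most $n^2$ parameters, so the number of continuous moduli of the constraints has the same growth.

Every algebra with $n\le7$ is a limit of algebras isomorphic to $\C^n$, while for each $n\ge8$ there are algebras that are not \cite{smooth,Poonen2}. By (\ref{defprod}) and (\ref{Qspace}), the product and $\Q$ depend continuously on each other. Hence every quadratic scalar-less system with at most seven multiplets is a limit of independent nilpotent superfields, as $t\to0$ illustrates in our first example. From eight multiplets on this is no longer true.

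\section{Higher-order terms}

For $n\le2$ there is no room for $C$ in (\ref{normal}). Among all holomorphic constraints on two multiplets, the only scalar-less ones are therefore
\begin{equation}
X^2=XY=0\qquad\text{and}\qquad X^2=Y^2=0\,,
\end{equation}
up to a linear change of basis. The two families that contain them are rigid for every $n$: \emph{if $\A=\A_\bullet$ or $\A=\C^n$, the system is equivalent to $\Phi^2=0$.}

For $\A_\bullet$, each component of $\Phi_0$ contains a factor of the component of $\zeta_1$ or $\zeta_2$ along the unit. All cubic monomials then vanish on $\Phi_0$. So $\Phi_0$ solves (\ref{normal}) for any $C$, and it is the only solution.

For $\C^n$, let $C_k$ be the lowest homogeneous part of $C$, of degree $k\ge3$. By (\ref{top}), $\delta\phi$ starts with a term $\delta_{2k-2}$ of weight $2k-2$. The weight-$2k$ part of the lowest component of (\ref{normal}) is $2\phi_0\,\delta_{2k-2}=C_k(\phi_0)$. Multiplying by $\psi_\alpha$, we get a condition that is necessary for any algebra:
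\begin{equation}\label{nec}
C_k(\phi_0)\,\psi_\alpha=0\,.
\end{equation}
In $\C^n$ it reads $C^A_k(\phi_0)\,\psi^A_\alpha=0$, with $\phi_0^A=\psi^A\psi^A/(2F^A)$ and no sum on $A$. It forbids in $C_k^A$ the square-free monomials that do not contain $\Phi^A$. Thus
\begin{equation}
C^A_k=2\,\Phi^Au^A+\sum_Bv^A{}_B\,(\Phi^B)^2\,,
\end{equation}
with $u$ of degree $k-1$ and $v$ of degree $k-2$. Setting $\Phi'=\Phi-u$ and multiplying the constraints by the matrix $(1-v)^{-1}$ removes $C_k$, at the cost of terms of higher degree. The new system is again scalar-less, because on the solutions $(\psi',F')=(\psi+O(\psi^3),F+O(\psi^2))$ is an invertible change of variables. The procedure ends when $k>n$.

For $n=3$ we can also give a complete answer: \emph{the system $\Phi^2=C(\Phi)$ is scalar-less for each of the four algebras and for every cubic $C$.} To see this, solve (\ref{top}) and consider $E=\Phi^2-C(\Phi)$, which has no $\theta^2$ component. Its weight-four part is $\Phi_0^2=0$. Its weight-eight part must be proportional to $\theta^2\psi^6$, so it vanishes too. This leaves
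\begin{equation}
E=2\,\Phi_0\,\delta_4-C(\Phi_0)\,.
\end{equation}
Now $E\zeta_\alpha=0$, because $\Phi_0\zeta_\alpha=0$ and $C(\Phi_0)\zeta_\alpha$ involves seven factors chosen among six anticommuting quantities. The $\theta^2$ component of $E\zeta_\alpha=0$ sets to zero the part of $E$ linear in $\theta$. The component linear in $\theta$ then sets to zero the rest.

Such terms cannot always be removed. An example is the deformation of (\ref{jet}),
\begin{equation}\label{exotic}
X^2=Z^3\,,\qquad XY=0\,,\qquad 2XZ+Y^2=0\,.
\end{equation}
Suppose that a holomorphic function $G(\Phi)$ with non-zero linear part satisfied $G^2=0$ on the solutions. We could add $G^2$ to the constraints, so the square of that linear part would belong to $\Q$. The only form of rank one in $\Q$ is $X^2$, up to scale. We may therefore take $G=X+q+\dots$ with $q$ quadratic, and then $G^2=Z^3+2Xq$.

The lowest component of a cubic monomial can be evaluated on $\phi_0=\xi\chi$, where $\xi=\psi_2/F$ and $\chi=\psi_1$. Expanding in powers of $\epsilon$,
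\begin{equation}
x=\xi_0\chi_0\,,\qquad y=\xi_0\chi_1+\xi_1\chi_0\,,\qquad z=\xi_0\chi_2+\xi_1\chi_1+\xi_2\chi_0\,.
\end{equation}
We have $x^2=xy=xz^2=0$, so that $xq=0$, while $z^3=6\,\xi_0\chi_2\,\xi_1\chi_1\,\xi_2\chi_0\neq0$. This contradicts $G^2=0$. The system (\ref{exotic}) thus removes all the scalars although none of its superfields is nilpotent of order two, in any holomorphic coordinates. In particular, it is not equivalent to (\ref{jet}).

\section{Conclusions and outlook}

We have shown that the scalar-less supergravity of \cite{DFZ} belongs to a class labelled by commutative algebras, and that this class contains all models in which holomorphic constraints fix the scalars and nothing else. Given $K$ and $W$, the algebra determines the spectrum through (\ref{mass}), and in the rigid limit it is observable through (\ref{amp}). The classification is complete for quadratic constraints with any $n$, and for arbitrary holomorphic constraints with $n\le3$. For $n\ge4$ and a general algebra, we have the normal form (\ref{normal}) and the necessary condition (\ref{nec}), but we have not determined all the allowed $C$.

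The closest earlier multi-field quadratic constraints are $d_{ABC}\Phi^B\Phi^C=0$, with $d$ totally symmetric. They arise in the generalised Born--Infeld theories of Ferrara, Porrati and Sagnotti \cite{FPS}, where both two-field systems appear, as does the remark that one of them can be written as $(X\pm iY)^2=0$.

Our result tells when such constraints leave the $\psi^A$ free. Using (\ref{defprod}) twice gives $d(a,b,c)=d(e,e,a\circ b\circ c)$, and $d(e,\cdot,\cdot)$ must be non-degenerate. So the cubic form must be $\lambda(\Phi^3)$ for a Frobenius algebra with Frobenius form $\lambda$. Conversely, in that case the constraints reduce to $\Phi^2=0$. Two Frobenius forms differ by an invertible factor, which can be absorbed in $\Phi$ by taking a cube root. For three fields this leaves, up to complex linear transformations, only $X^3+Y^3+Z^3$, $X^2Y+Z^3$ and $X^2Z+XY^2$. This conclusion concerns the fermions, and does not affect the bosonic Lagrangians of \cite{FPS}.

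Other generalisations of $X^2=XY=0$ lie outside our definition. The cubic constraints found in \cite{Dudas} by integrating out scalars of finite mass do not fix the scalars uniquely, and the solutions selected there depend on $\bar F$. The general constraints of \cite{DDF} involve conjugate superfields or superspace derivatives. Our inequivalence statement refers to actions specified by $K$ and $W$. If operators with superspace derivatives are allowed, one expects from \cite{Dudas,CDF} that the same physics can be rewritten in terms of $X^2=XY^i=0$.

It would be interesting to include vector multiplets and unconstrained moduli, over which the algebra could vary, and to find out whether algebras such as $\C[\epsilon]/(\epsilon^n)$ are realised in brane supersymmetry breaking.

\begin{thebibliography}{99}

\bibitem{nil} M.~Ro\v cek, Phys.\ Rev.\ Lett.\ 41 (1978) 451; R.~Casalbuoni, S.~De Curtis, D.~Dominici, F.~Feruglio and R.~Gatto, Phys.\ Lett.\ B 220 (1989) 569.

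\bibitem{VA} D.~V.~Volkov and V.~P.~Akulov, Phys.\ Lett.\ B 46 (1973) 109.

\bibitem{comp} E.~A.~Bergshoeff, D.~Z.~Freedman, R.~Kallosh and A.~Van Proeyen, arXiv:1507.08264; F.~Hasegawa and Y.~Yamada, arXiv:1507.08619.

\bibitem{BFZ} A.~Brignole, F.~Feruglio and F.~Zwirner, arXiv:hep-th/9709111.

\bibitem{KS} Z.~Komargodski and N.~Seiberg, \emph{From linear SUSY to constrained superfields}, arXiv:0907.2441.

\bibitem{DFZ} G.~Dall'Agata, S.~Ferrara and F.~Zwirner, \emph{Minimal scalar-less matter-coupled supergravity}, arXiv:1509.06345.

\bibitem{DF} G.~Dall'Agata and F.~Farakos, \emph{Constrained superfields in supergravity}, arXiv:1512.02158.

\bibitem{VW} B.~Vercnocke and T.~Wrase, \emph{Constrained superfields from an anti-D3-brane in KKLT}, arXiv:1605.03961.

\bibitem{Lledo} M.~A.~Lled\'o, \emph{Superfields, nilpotent superfields and superschemes}, arXiv:1702.00755.

\bibitem{DDF} G.~Dall'Agata, E.~Dudas and F.~Farakos, \emph{On the origin of constrained superfields}, arXiv:1603.03416.

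\bibitem{general} R.~Kallosh and T.~Wrase, arXiv:1509.02137; S.~Ferrara, R.~Kallosh, A.~Van Proeyen and T.~Wrase, \emph{Linear versus non-linear supersymmetry, in general}, arXiv:1603.02653.

\bibitem{MY} D.~Murli and Y.~Yamada, \emph{Supertrace formulae for nonlinearly realized supersymmetry}, arXiv:1803.01080.

\bibitem{WB} J.~Wess and J.~Bagger, \emph{Supersymmetry and Supergravity}, 2nd edition, Princeton University Press, 1992.

\bibitem{CNT} C.~Cheung, Y.~Nomura and J.~Thaler, \emph{Goldstini}, arXiv:1002.1967.

\bibitem{Poonen1} B.~Poonen, \emph{Isomorphism types of commutative algebras of finite rank over an algebraically closed field}, Contemp.\ Math.\ 463 (2008) 111.

\bibitem{Poonen2} B.~Poonen, \emph{The moduli space of commutative algebras of finite rank}, J.\ Eur.\ Math.\ Soc.\ 10 (2008) 817, arXiv:math/0608491.

\bibitem{smooth} G.~Mazzola, Comment.\ Math.\ Helv.\ 55 (1980) 267; A.~Iarrobino and J.~Emsalem, Compositio Math.\ 36 (1978) 145.

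\bibitem{FPS} S.~Ferrara, M.~Porrati and A.~Sagnotti, \emph{$N=2$ Born--Infeld attractors}, arXiv:1411.4954; S.~Ferrara, M.~Porrati, A.~Sagnotti, R.~Stora and A.~Yeranyan, \emph{Generalized Born--Infeld actions and projective cubic curves}, arXiv:1412.3337.

\bibitem{Dudas} E.~Dudas, G.~von Gersdorff, D.~M.~Ghilencea, S.~Lavignac and J.~Parmentier, \emph{On non-universal Goldstino couplings to matter}, arXiv:1106.5792.

\bibitem{CDF} N.~Cribiori, G.~Dall'Agata and F.~Farakos, \emph{From linear to non-linear SUSY and back again}, arXiv:1704.07387.

\end{thebibliography}

\end{document}
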